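\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Weighted nonlocal area functionals via a coarea formula]
{$\Gamma$-convergence of weighted nonlocal area functionals
via a coarea formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

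\begin{abstract}
We give a short proof of a theorem of Dipierro, Valdinoci and Vaughan on
three-phase nonlocal area functionals whose weights satisfy
$$\sigma_{-1,1}\geq\sigma_{-1,0}+\sigma_{0,1}.$$
The theorem states that, as $s\nearrow1$, the rescaled energies
$\Gamma$-converge to the local area functional in which $\sigma_{-1,1}$ is
lowered to $\sigma_{-1,0}+\sigma_{0,1}$.

We extend the energy from partitions to scalar functions so that it obeys
an exact coarea formula with two independent thresholds. Both
$\Gamma$-convergence inequalities then follow from one computation for
smooth functions. No earlier result on fractional perimeters is used, and
no interface has to be regularized.
\end{abstract}

\maketitle

\section{Introduction}

When the interface between two phases is too expensive, a system can save
energy by letting a third phase seep in between them. For classical surface
energies this destroys lower semicontinuity. For long-range energies it
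does not, and the saving only appears in the limit as the interaction
becomes local. This limit was identified by Dipierro, Valdinoci and
Vaughan~\cite{DVV}. The purpose of this note is to give an elementary proof
of their result.

Let $n\geq1$ and let $\Omega\subset\R^n$ be a bounded domain with Lipschitz
boundary. A triple $\E=\{E_{-1},E_0,E_1\}$ of measurable sets is
\emph{admissible} if it partitions $\R^n$ up to null sets. Given weights
$\sigma_{i,j}=\sigma_{j,i}>0$ and $s\in(0,1)$, set
\begin{equation}\label{eq:Fs}
\F^s(\E):=\sum_{-1\leq i<j\leq1}\sigma_{i,j}
\iint_{(E_i\times E_j)\setminus(\Omega^c\times\Omega^c)}
\frac{dx\,dy}{|x-y|^{n+s}}.
\end{equation}
This is a three-phase version of the fractional perimeter of Caffarelli,
Roquejoffre and Savin~\cite{CRS}. We write $\E^k\to\E$ in
$L^1_\loc(\R^n)$ when the characteristic functions of all three phases
converge in that space.

\subsection{The triangle inequality}

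The local counterpart of~\eqref{eq:Fs} is lower semicontinuous exactly when
no weight exceeds the sum of the other two, see~\cite{AB,White}. After
relabeling the phases, any failure of this condition is described by the
negativity of
\[
\alpha_0:=\tfrac12(\sigma_{-1,0}+\sigma_{0,1}-\sigma_{-1,1}).
\]
When $\alpha_0\leq0$, the relaxed local energy is
\begin{align*}
\F^*(\E):={}&\sigma_{-1,0}\per_\Omega(E_{-1},E_0)
+\sigma_{0,1}\per_\Omega(E_0,E_1)\\
&+(\sigma_{-1,0}+\sigma_{0,1})\per_\Omega(E_{-1},E_1).
\end{align*}
Here $\per_\Omega(E_i,E_j):=\mathcal H^{n-1}(\partial^*E_i\cap
\partial^*E_j\cap\Omega)$, and $\F^*(\E):=+\infty$ unless every phase has
finite perimeter in $\Omega$.

\subsection{Convergence as $s\nearrow1$}

Let $\omega_m$ be the volume of the unit ball of $\R^m$, with $\omega_0=1$.
We prove the following statement, which is~\cite[Theorem~1.6]{DVV}.

\begin{theorem}\label{thm:main}
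Let $\Omega\subset\R^n$ be a bounded domain with Lipschitz boundary, let
$\alpha_0\leq0$, and let $s_k\nearrow1$. For every admissible $\E$, the
following hold.
\begin{enumerate}
\item Whenever $\E^k$ are admissible and $\E^k\to\E$ in $L^1_\loc(\R^n)$,
\[
\liminf_{k\to\infty}(1-s_k)\F^{s_k}(\E^k)\geq\omega_{n-1}\F^*(\E).
\]
\item There are admissible $\E^k$ with $\E^k\to\E$ in $L^1_\loc(\R^n)$ and
\[
\limsup_{k\to\infty}(1-s_k)\F^{s_k}(\E^k)\leq\omega_{n-1}\F^*(\E).
\]
\end{enumerate}
That is, $(1-s)\F^s$ $\Gamma$-converges to $\omega_{n-1}\F^*$ as
$s\nearrow1$.
\end{theorem}

In~\cite{DVV}, the lower bound is deduced from the two-phase theorem of
Ambrosio--De~Philippis--Martinazzi~\cite{ADPM}. For the upper bound, the
phases $\pm1$ are pulled apart and approximated by smooth sets, whose
energy is computed by refining estimates of
Caffarelli--Valdinoci~\cite{CV}. Gabard--Millot~\cite{GM} prove a more
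general theorem, for any number of phases and any positive weights. They
use blow-up, a gluing construction and the max-flow min-cut theorem for the
lower bound. For the upper bound they use the density of polyhedral
partitions, the pointwise limit on such partitions, and a relaxation step.
Alicandro--Fusco--Leone~\cite{AFL} obtain an integral representation of the
limit for a large class of kernels. They also compute the limit when the
interaction cost is the distance between the values of the phases, which in
our setting corresponds to $\alpha_0=0$. In that case no intermediate layer
is needed.

\medskip

Our proof works with functions instead of interfaces. We place the phases
on the real line so that $\F^*$ becomes the total variation. We then extend
the interaction cost to all intermediate values $p,q$, in such a way that
\begin{itemize}
\item the cost equals $|p-q|$ up to a nonnegative error of order $|p-q|^2$,
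which disappears in the limit for smooth functions;
\item the energy of a function is exactly the average energy of the
partitions obtained by cutting it at two independent levels.
\end{itemize}
Mollification then gives the lower bound, and mollification followed by a
cut that is no worse than average gives the upper bound. The only outside
input consists of the textbook facts on $BV$ functions listed in
Section~\ref{sec:notation}.

Several of these ingredients are known. Lemma~\ref{lem:smooth} is the
computation of Bourgain--Brezis--Mironescu~\cite{BBM} for smooth functions.
The mollification argument for the lower bound goes back to E.~Stein
(see~\cite{Brezis}) and Ponce~\cite{Ponce}, and is also used in~\cite{AFL}.
The nonlocal coarea formula for two phases is due to
Visintin~\cite{Visintin}. Independent random thresholds are used for
multiway cut problems in~\cite{KKSTY}, and random rounding is viewed as a
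generalized coarea formula in~\cite{LLS}. Our contribution is the exact
three-phase identity of Lemma~\ref{lem:coarea} and the resulting proof of
the upper bound.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the scalar formulation, the coarea
formula and an approximation lemma. The limit for smooth functions is
computed in Section~\ref{sec:smooth}, and Theorem~\ref{thm:main} is proved
in Section~\ref{sec:gamma}. Appendix~\ref{app:strip}, which is not needed
for Theorem~\ref{thm:main}, gives a brief proof of the thin-strip estimate
of~\cite{DVV}. We do not discuss the results of~\cite{DVV} with prescribed
exterior data.

\subsection{Notation}\label{sec:notation}

We assume $\alpha_0\leq0$ throughout, and set
\[
a:=\sigma_{-1,0},\qquad b:=\sigma_{0,1},\qquad
\lambda:=\frac{\sigma_{-1,1}-a-b}{ab}\geq0.
\]
We write $p^\pm:=\max\{\pm p,0\}$ and
$Q_U:=(\R^n\times\R^n)\setminus(U^c\times U^c)$. The standard mollifier
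supported in $B_\delta$ is denoted by $\rho_\delta$.

For $U$ open, $|Du|(U)\in[0,+\infty]$ is the supremum of
$\int u\operatorname{div}\phi$ over $\phi\in C^1_c(U;\R^n)$ with
$|\phi|\leq1$, and $\per_U(E):=|D\chi_E|(U)$. Directly from this
definition, $|Du|(U)$ is lower semicontinuous under $L^1_\loc$ convergence,
and $|Du|(\Omega)=\sup_{U\Subset\Omega}|Du|(U)$. We use three further facts
from~\cite{AFP}.
\begin{enumerate}
\item[(F1)] If $u\in L^1_\loc(U)$, then
$|Du|(U)=\int_\R\per_U(\{u>t\})\,dt$ \cite[Theorem~3.40]{AFP}. In
particular, truncating a $BV$ function does not increase the measure
$|Du|$.
\item[(F2)] If the phases of $\E$ have finite perimeter in $\Omega$, then
$\per_\Omega(E_i)=\sum_{j\neq i}\per_\Omega(E_i,E_j)$
\cite[Theorem~4.17]{AFP}.
\item[(F3)] Since $\Omega$ is bounded and Lipschitz, every
$u\in BV(\Omega)$ has an extension $w\in BV(\R^n)$ with
$|Dw|(\partial\Omega)=0$ \cite[Proposition~3.21]{AFP}.
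\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Identities for the energies}

We identify an admissible $\E$ with the function
\[
u_\E:=b\chi_{E_1}-a\chi_{E_{-1}}.
\]
Since the values $-a,0,b$ are distinct, $\E^k\to\E$ in $L^1_\loc(\R^n)$ if
and only if $u_{\E^k}\to u_\E$ in $L^1_\loc(\R^n)$.

For $\mu\geq0$ and $p,q\in\R$, define the cost
\[
c_\mu(p,q):=|p-q|+\mu\,(p^+q^-+p^-q^+).
\]
The last term vanishes unless $p$ and $q$ have opposite signs, and then it
equals $\mu|p||q|$. Hence
\begin{equation}\label{eq:cost}
|p-q|\leq c_\mu(p,q)\leq|p-q|+\mu|p-q|^2.
\end{equation}
For $v:\R^n\to\R$ measurable and $U\subset\R^n$ open, let
\[
\G^s_\mu(v,U):=\frac12\iint_{Q_U}
\frac{c_\mu(v(x),v(y))}{|x-y|^{n+s}}\,dx\,dy.
\]
Only the values $\mu=0$ and $\mu=\lambda$ will be used. The next lemma is a
reformulation of~\cite[(6.1)--(6.2)]{DVV}.

\begin{lemma}\label{lem:scalar}
For every admissible $\E$,
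\[
\F^s(\E)=\G^s_\lambda(u_\E,\Omega)\qquad\hbox{and}\qquad
\F^*(\E)=|Du_\E|(\Omega).
\]
\end{lemma}

\begin{proof}
The cost $c_\lambda$ is symmetric and vanishes on the diagonal. Moreover,
$c_\lambda(-a,0)=\sigma_{-1,0}$, $c_\lambda(0,b)=\sigma_{0,1}$ and
$c_\lambda(-a,b)=a+b+\lambda ab=\sigma_{-1,1}$. This gives the first
identity.

By (F1), $|Du_\E|(\Omega)=a\per_\Omega(E_{-1})+b\per_\Omega(E_1)$. This is
finite exactly when all three phases have finite perimeter in $\Omega$, and
then it equals $\F^*(\E)$ by (F2).
\end{proof}

\subsection{A coarea formula with two thresholds}

For $t=(t_-,t_+)\in T:=(0,a)\times(0,b)$, define
\[
R_t(p):=\begin{cases}
b&\hbox{if }p>t_+,\\
0&\hbox{if }-t_-\leq p\leq t_+,\\
-a&\hbox{if }p<-t_-.
\end{cases}
\]
The map $R_t$ is nondecreasing and fixes $-a$, $0$ and $b$. For any
measurable $v$, the function $R_t(v)$ represents an admissible partition.
We denote by $\langle\,\cdot\,\rangle$ the average over $t\in T$ with
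respect to Lebesgue measure.

\begin{lemma}\label{lem:coarea}
Let $v:\R^n\to[-a,b]$ and $u:\R^n\to\{-a,0,b\}$ be measurable, and let $B$
be a ball. Then
\[
\big\langle\G^s_\lambda(R_t(v),\Omega)\big\rangle=\G^s_\lambda(v,\Omega)
\qquad\hbox{and}\qquad
\big\langle\|R_t(v)-u\|_{L^1(B)}\big\rangle=\|v-u\|_{L^1(B)}.
\]
\end{lemma}

\begin{proof}
Let $p,q\in[-a,b]$. The positive part $R_t(p)^+=b\chi_{\{t_+<p\}}$ depends
only on $t_+$ and has average $p^+$. The negative part
$R_t(q)^-=a\chi_{\{t_-<-q\}}$ depends only on $t_-$ and has average $q^-$.
Therefore
\[
\langle R_t(p)\rangle=p\qquad\hbox{and}\qquad
\langle R_t(p)^+R_t(q)^-\rangle=p^+q^-.
\]
By monotonicity, $R_t(p)-R_t(q)$ does not change sign as $t$ varies, so
\begin{equation}\label{eq:L1}
\langle|R_t(p)-R_t(q)|\rangle=|p-q|.
\end{equation}
Adding up, we obtain
\begin{equation}\label{eq:average}
\big\langle c_\lambda(R_t(p),R_t(q))\big\rangle=c_\lambda(p,q).
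\end{equation}
By Tonelli's theorem, the first claim follows from~\eqref{eq:average} with
$p=v(x)$ and $q=v(y)$. The second follows from~\eqref{eq:L1} with $p=v(x)$
and $q=u(x)=R_t(u(x))$.
\end{proof}

\subsection{Approximation by smooth functions}

The following lemma is standard. We include its proof because $u$ is merely
measurable outside $\Omega$.

\begin{lemma}\label{lem:approx}
Let $u:\R^n\to[-a,b]$ be measurable with $|Du|(\Omega)<\infty$. There are
smooth functions $v_\delta:\R^n\to[-a,b]$, each with bounded gradient, such
that $v_\delta\to u$ in $L^1_\loc(\R^n)$ as $\delta\searrow0$ and
\[
\limsup_{\delta\searrow0}\int_\Omega|\nabla v_\delta|\,dx\leq|Du|(\Omega).
\]
\end{lemma}

\begin{proof}
Let $w$ be the extension of $u|_\Omega$ given by (F3), truncated so that
$-a\leq w\leq b$. With $N_\delta:=\Omega+B_\delta$, set
\[
v_\delta:=\rho_\delta*\big(w\chi_{N_\delta}+u\chi_{N_\delta^c}\big).
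\]
Then $\|v_\delta-\rho_\delta*u\|_{L^1(\R^n)}\leq(a+b)|N_\delta\setminus
\Omega|$, which tends to $(a+b)|\partial\Omega|=0$. Thus $v_\delta\to u$ in
$L^1_\loc(\R^n)$. In $\Omega$ we have $v_\delta=\rho_\delta*w$, and so
\[
\int_\Omega|\nabla v_\delta|\,dx\leq|Dw|(N_\delta)
\longrightarrow|Dw|(\overline\Omega)=|Du|(\Omega).\qedhere
\]
\end{proof}

\section{The limit for smooth functions}\label{sec:smooth}

The next lemma is the only place where we compute with the kernel. Its
right-hand side does not depend on $\mu$, which is why the excess
$\sigma_{-1,1}-a-b$ is absent from $\F^*$.

\begin{lemma}\label{lem:smooth}
Let $U\subset\R^n$ be bounded and open, $\mu\geq0$, and $s_k\nearrow1$.
Let $v_k,v\in C^1(\R^n)$. Assume that $v_k$ and $\nabla v_k$ are bounded on
$\R^n$ uniformly in $k$, and that $\nabla v_k\to\nabla v$ locally
uniformly. Then
\[
\lim_{k\to\infty}(1-s_k)\G^{s_k}_\mu(v_k,U)
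=\omega_{n-1}\int_U|\nabla v|\,dx.
\]
\end{lemma}

\begin{proof}
Let $\beta:=\frac12$ in $U$ and $\beta:=1$ in $U^c$. Using the symmetry of
$c_\mu$ and polar coordinates centered at $x$, we write
\[
\G^{s_k}_\mu(v_k,U)=\int_U\int_0^\infty m_k(x,r)\,r^{-s_k}\,dr\,dx,
\]
where
\[
m_k(x,r):=\int_{S^{n-1}}\beta(x+r\theta)\,
\frac{c_\mu(v_k(x),v_k(x+r\theta))}{r}\,d\theta.
\]
By~\eqref{eq:cost} and the uniform bounds,
$0\leq m_k(x,r)\leq C\min\{1,1/r\}$ with $C$ independent of $k$. Hence the
range $r>1$ contributes at most $C|U|/s_k$. In the range $r<1$ we
substitute $\xi=r^{1-s_k}$, and find
\begin{equation}\label{eq:subst}
(1-s_k)\G^{s_k}_\mu(v_k,U)
=\int_U\int_0^1m_k\big(x,\xi^{1/(1-s_k)}\big)\,d\xi\,dx+O(1-s_k).
\end{equation}

Fix $x\in U$ and $\xi\in(0,1)$. Then $r_k:=\xi^{1/(1-s_k)}\to0$. Uniformly
in $\theta$, we have $\beta(x+r_k\theta)=\frac12$ for large $k$, and
\[
\frac{v_k(x+r_k\theta)-v_k(x)}{r_k}\longrightarrow\nabla v(x)\cdot\theta.
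\]
The quadratic term in~\eqref{eq:cost} contributes $O(r_k)$ to $m_k(x,r_k)$.
Consequently,
\[
m_k(x,r_k)\longrightarrow\frac12\int_{S^{n-1}}|\nabla v(x)\cdot\theta|\,
d\theta=\omega_{n-1}|\nabla v(x)|.
\]
The last equality holds because, for a unit vector $e$, the factor
$|e\cdot\theta|$ is the Jacobian of the projection of each hemisphere
$\{\pm e\cdot\theta>0\}$ onto the unit ball of $e^\perp$. For $n=1$ it is
immediate. Dominated convergence in~\eqref{eq:subst} concludes the proof.
\end{proof}

\section{$\Gamma$-convergence}\label{sec:gamma}

In this section we fix $s_k\nearrow1$ and an admissible $\E$, and we write
$u:=u_\E$.

\subsection{Bounding the energy from below}

\begin{proposition}\label{prop:liminf}
If $\E^k$ are admissible and $\E^k\to\E$ in $L^1_\loc(\R^n)$, then
\[
\liminf_{k\to\infty}(1-s_k)\F^{s_k}(\E^k)\geq\omega_{n-1}|Du|(\Omega).
\]
\end{proposition}

\begin{proof}
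Let $u_k:=u_{\E^k}$. Fix an open set $U\Subset\Omega$ and
$0<\delta<\dist(U,\partial\Omega)$, and set $v_k:=\rho_\delta*u_k$. Then
\[
|v_k(x)-v_k(y)|\leq\int_{B_\delta}\rho_\delta(z)\,|u_k(x-z)-u_k(y-z)|\,dz.
\]
We integrate against the kernel over $Q_U$. Since $U-z\subset\Omega$ for
$|z|<\delta$, and since $\lambda\geq0$, Lemma~\ref{lem:scalar} gives
\[
\G_0^{s_k}(v_k,U)
\leq\int_{B_\delta}\rho_\delta(z)\,\G_0^{s_k}(u_k,U-z)\,dz
\leq\G_0^{s_k}(u_k,\Omega)\leq\F^{s_k}(\E^k).
\]
The functions $u_k$ are uniformly bounded and converge to $u$ in
$L^1_\loc(\R^n)$. Hence Lemma~\ref{lem:smooth} applies to $v_k$ and
$v:=\rho_\delta*u$, and yields
\[
\liminf_{k\to\infty}(1-s_k)\F^{s_k}(\E^k)
\geq\omega_{n-1}\int_U|\nabla(\rho_\delta*u)|\,dx.
\]
As $\delta\searrow0$, lower semicontinuity shows that the left-hand side is
at least $\omega_{n-1}|Du|(U)$. It remains to take the supremum over
$U\Subset\Omega$.
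\end{proof}

\subsection{Bounding the energy from above}

\begin{proposition}\label{prop:limsup}
There are admissible $\E^k$ such that $\E^k\to\E$ in $L^1_\loc(\R^n)$ and
\[
\limsup_{k\to\infty}(1-s_k)\F^{s_k}(\E^k)\leq\omega_{n-1}|Du|(\Omega).
\]
\end{proposition}

\begin{proof}
Let $M:=\omega_{n-1}|Du|(\Omega)$. If $M=+\infty$, take $\E^k:=\E$.
Otherwise, for each $j\geq1$, Lemma~\ref{lem:approx} provides a smooth
$v_j:\R^n\to[-a,b]$ with bounded gradient such that
\[
\omega_{n-1}\int_\Omega|\nabla v_j|\,dx+j\|v_j-u\|_{L^1(B_j)}<M+\frac1j.
\]
We apply Lemma~\ref{lem:smooth} to each fixed $v_j$, with $U=\Omega$ and
$\mu=\lambda$. This gives indices $k_1<k_2<\cdots$ such that
\[
(1-s_k)\G^{s_k}_\lambda(v_j,\Omega)+j\|v_j-u\|_{L^1(B_j)}<M+\frac1j
\qquad\hbox{for all }k\geq k_j.
\]
Let $k_j\leq k<k_{j+1}$. By Lemma~\ref{lem:coarea}, the left-hand side is
the average over $t\in T$ of the same expression with $R_t(v_j)$ in place
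of $v_j$. So the inequality holds with $R_t(v_j)$ in place of $v_j$ for
some $t\in T$. Let $\E^k$ be the partition represented by this function
$R_t(v_j)$. By Lemma~\ref{lem:scalar},
\[
(1-s_k)\F^{s_k}(\E^k)<M+\frac1j\qquad\hbox{and}\qquad
\|u_{\E^k}-u\|_{L^1(B_j)}<\frac{M+1}{j}.
\]
Set $\E^k:=\E$ for $k<k_1$. Since $j\to\infty$ as $k\to\infty$, both claims
follow.
\end{proof}

\begin{remark}
The intermediate layer is produced by the cut itself. Indeed, the phases
$\{v_j<-t_-\}$ and $\{v_j>t_+\}$ are separated by phase $0$, since the
continuous function $v_j$ has to cross the interval $[-t_-,t_+]$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:scalar}, $|Du|(\Omega)=\F^*(\E)$. Thus (1) is
Proposition~\ref{prop:liminf} and (2) is
Proposition~\ref{prop:limsup}.\hfill\qed

\appendix

\section{Reducing the nonlocal energy}\label{app:strip}

For fixed $s$, it is shown in~\cite[Theorems~1.3, 4.3 and~A.1]{DVV} that a
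strip of phase $0$ of width $\eps$ lowers the energy by an amount of order
$\eps^{1-s}$. We use the same competitor and the same reflection as
in~\cite{DVV}, and shorten the estimates by reducing them to one variable.

Let $D\subset\R^{n-1}$ be the ball of radius $r$ centered at the origin,
and let $\psi:D\to\R$ be Lipschitz with constant $\ell$. For an interval
$I$, set
\[
S(I):=\{(x',x_n)\in D\times\R:\ x_n-\psi(x')\in I\}.
\]
When $n=1$, we simply take $S(I):=I$.

\begin{theorem}
Let $\alpha_0<0$, $s\in(0,1)$ and $h>0$. Let $\E$ be admissible, with
$S((-h,0))\subset E_{-1}$ and $S((0,h))\subset E_1\cap\Omega$. Let
$\E^\eps$ be obtained by moving $A:=S((0,\eps))$ from phase $1$ to
phase~$0$. Then there are $C_0=C_0(n,s,r,\ell)>0$ and
$\eps_0=\eps_0(n,s,r,\ell,h,\sigma_{i,j})>0$ such that
\[
\F^s(\E)\geq\F^s(\E^\eps)+C_0|\alpha_0|\eps^{1-s}
\qquad\hbox{for all }\eps\in(0,\eps_0).
\]
\end{theorem}

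\begin{proof}
Write $L(X,Y):=\iint_{X\times Y}|x-y|^{-n-s}\,dx\,dy$. Then
\[
L(S(I),S(J))=\int_I\int_J\kappa(\tau-\tau')\,d\tau'\,d\tau,
\]
where $\kappa(\tau):=|\tau|^{-1-s}$ if $n=1$, and otherwise
\[
\kappa(\tau):=\iint_{D\times D}
\frac{dx'\,dy'}{\big(|x'-y'|^2+(\psi(x')-\psi(y')+\tau)^2\big)^{(n+s)/2}}.
\]
Exchanging $x'$ and $y'$ shows that $\kappa$ is even. The denominator is
comparable to $(|x'-y'|^2+\tau^2)^{(n+s)/2}$, with constants depending only
on $n$ and $\ell$. Integrating in $y'$ over $\R^{n-1}$ gives
$\kappa(\tau)\leq C|\tau|^{-1-s}$. Keeping only $|x'|<r/2$ and
$|x'-y'|<|\tau|$ gives $\kappa(\tau)\geq c|\tau|^{-1-s}$ for
$|\tau|\leq r/2$.

Let $\eps<\min\{h,r/4\}$. Split $A^c$ into $S^-:=S((-h,0))$,
$S^+:=S((\eps,\eps+h))$ and a remainder $Z$. The reflection
$\tau\mapsto\eps-\tau$ and the bounds on $\kappa$ give
\[
\infty>L(A,S^+)=L(A,S^-)
\geq\int_0^\eps\int_{-\eps}^0\kappa(\tau-\tau')\,d\tau'\,d\tau
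\geq C_0\eps^{1-s}.
\]
The part of $Z$ inside the cylinder $D\times\R$ contributes at most
$\eps\int_{|\tau|\geq h}\kappa\leq C\eps$ to $L(A,Z)$. The part outside,
which is empty if $n=1$, contributes at most
$C\int_A(r-|x'|)^{-s}\,dx\leq C\eps$. Hence $L(A,Z)\leq C\eps$.

In passing from $\E$ to $\E^\eps$, only the weights of pairs $x\in A$,
$y\notin A$ change. Such a weight drops by $b+2|\alpha_0|$ if $y\in S^-$,
and it never rises by more than $b$. Therefore
\begin{align*}
\F^s(\E)&\geq\F^s(\E^\eps)+(b+2|\alpha_0|)L(A,S^-)-bL(A,S^+)-bL(A,Z)\\
&\geq\F^s(\E^\eps)+2C_0|\alpha_0|\eps^{1-s}-Cb\eps.
\end{align*}
The claim follows once $Cb\eps^s\leq C_0|\alpha_0|$.
\end{proof}

\end{document}
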